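\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CP}{{\mathbb{C}\mathrm{P}}}
\newcommand{\GG}[1]{{{\mathbf G}_2(\CC^{#1})}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\Ob}{{\overline\Omega}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}

\title{String cohomology groups of complex flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

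\begin{document}
\maketitle

\begin{abstract}
We study the Borel cohomology $H^*(LX_{h\TT};\FF_p)$ of the free loop
space of a manifold $X$ of flags in $\CC^n$. For the Grassmannian of
planes, and for the manifold of lines in planes, we compute the groups
for all $p\nmid n(n-1)$ and the $H^*(B\TT;\FF_p)$-module structure for
all $p>n$. For every flag manifold and $p>n^3/2$ we compute the $E_3$
page of the Serre spectral sequence. It collapses from this page only
for $\CP^{n-1}$, $U(3)/T^3$ and $\GG4$. In all other cases its longest
differential has length of order $p$. For $\GG7$ this length detects
the supersingular primes of an elliptic curve.
\end{abstract}

\section{Introduction}

The circle group $\TT$ acts on the free loop space $LX$ by rotating
loops. The mod $p$ cohomology of the homotopy orbit space $LX_{h\TT}$
is a module over $H^*(B\TT)=\FF_p[u]$. B\"okstedt and Ottosen \cite{BO}
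determined this module for $X=\CP^r$. It is the sum of a free module
and a module killed by $u$, and the degrees of the generators are given
by congruences. In particular, the Serre spectral sequence of
$LX\to LX_{h\TT}\to B\TT$ collapses from the $E_3$ page.

Our aim is to extend their theorem from lines in $\CC^n$ to flags of
any type, and to decide exactly when the collapse persists at large
primes. There are three main results.

\begin{itemize}
\item Let $X$ be the Grassmannian $\GG n$, or the manifold of pairs
consisting of a plane and a line in it. We give a closed formula for
the Poincar\'e series of $H^*(LX_{h\TT})$ for all $n$ and all
$p\nmid n(n-1)$. We determine the $\FF_p[u]$-module for all $p>n$
(theorem \ref{th:planes}).

\item Let $X$ be any flag manifold of $\CC^n$ and let $p>n^3/2$. We
compute the $E_3$ page, and prove that $E_3=E_\infty$ if and only if
$X$ is $\CP^{n-1}$, $U(3)/T^3$ or $\GG4$. For every other $X$, the
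exponent of the $u$-torsion grows linearly with $p$
(theorem \ref{th:serre}).

\item In general the module cannot be described by congruences. For
$\GG7$ the exponent of the $u$-torsion depends on whether the elliptic
curve $y^2=x^3-7x+7$ is supersingular at $p$
(corollary \ref{cor:elliptic}).
\end{itemize}

The second space in the first item is the space of oriented geodesics
of $\CP^{n-1}$, which plays a central part in \cite{BO}. The theorem of
\cite{BO} is recovered, for all primes, in example \ref{ex:CP}.

The closest earlier work, besides \cite{BO}, is Westerland's mod $2$
calculation for spheres and projective spaces \cite{We}. For spaces of
higher rank, the calculations known to us ignore the circle action.
Ziller \cite{Z} treated symmetric spaces by Morse theory, and Wang
\cite{Wa} gives the integral version for complex Grassmannians. Burfitt
and Grbi\'c \cite{BG} studied complete flag manifolds, with explicit
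results up to $\CC^4$.

Two things are left open. Except for projective spaces, we do not treat
primes that divide the degree of one of the defining relations of
$H^*(X)$. When there are three or more relations, we do not find all
the higher differentials.

The method is algebraic. By Jones' theorem \cite{J}, the Borel
cohomology is computed by a de Rham complex with divided powers. We
filter this complex by monomials in the relations of $H^*(X)$. The
associated graded complex splits into pieces much like the one for
$\CP^r$, and gives a module of the kind found in \cite{BO}. The Cartier
isomorphism gives the rank of the true module in each weight. The two
ranks usually differ, and the difference counts the remaining
differentials. When there are two relations we can locate all of them.

Section \ref{sec:forms} contains the commutative algebra, and section
\ref{sec:model} sets up the filtered complex. Section \ref{sec:planes}
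deals with planes, section \ref{sec:serre} with general flags, and
section \ref{sec:elliptic} with the elliptic curve. The comparison
between algebra and topology is in the appendix.

{\em Notation}: Cohomology has coefficients in $\FF_p$ unless others
are shown. We write $h_b$ for the complete symmetric polynomial of
degree $b$, and $[b]=1+q+\dots+q^{b-1}$. The Serre spectral sequence is
the $u$-adic spectral sequence of a free $\FF_p[u]$-complex computing
$H^*(LX_{h\TT})$. So $d_{2r}\ne0$ exactly when this module has a summand
$\FF_p[u]/(u^r)$.

\section{Differential forms}
\label{sec:forms}

Let $n=m+c$ with $m,c\ge1$, and let
\[
X=U(n)/\big(U(m)\times U(m_1)\times U(m_2)\times\cdots\big),
\qquad \textstyle\sum m_i=c .
\]
Put $n_j=m+j$ for $1\le j\le c$. We call $p$ \emph{good} if it divides
none of the $n_j$. Then $p>c$, since $c!$ divides $n_1\cdots n_c$. Let
$k$ be $\QQ$, or $\FF_p$ for a good prime $p$.

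Put $W=\prod\Sigma_{m_i}$ and $S=k[x_1,\dots,x_c]^W$. Give each $x_i$
\emph{weight} one. Then $S$ is a polynomial ring on generators of
weights $w_1,\dots,w_c\le c$. Borel's presentation of the cohomology
ring, in which the degree is twice the weight, is
\[
A=H^*(X;k)=S/(f_1,\dots,f_c),\qquad f_j=h_{n_j}(x_1,\dots,x_c).
\]
Let $(\Omega,d)$ be the de Rham complex of $S$. By Solomon's theorem
\cite[7.3]{Be} it is the $W$-invariant part of the de Rham complex of
$k[x_1,\dots,x_c]$. Let $\iota$ be contraction with the Euler vector
field. Then $d\iota+\iota d$ is multiplication by the weight, and
$(\Omega,\iota)$ is a Koszul complex with homology $k$. Put
\[
J_j=(f_1,df_1,\dots,f_j,df_j)\subseteq\Omega,\qquad \Ob=\Omega/J_c .
\]
For complete flags in characteristic zero, $\Ob$ is the superspace
coinvariant ring, whose Hilbert series is due to Rhoades and Wilson
\cite{RW}. The idea of bounding it by regular sequences, as in lemma
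\ref{le:bound}, is theirs. We need a finer statement in characteristic
$p$, so we start from the beginning.

\begin{lemma}\label{le:vanish}
If $i+j>c$, then $df_j\wedge\Omega^i\subseteq J_{j-1}$.
\end{lemma}

\begin{proof}
By averaging we may assume that $W$ is trivial. Put
$\phi_l=\partial f_1/\partial x_l$, and for $\chi\in S[Y]$ put
$\omega(\chi)=\sum_l\chi(x_l)\phi_l\,dx_l$. The identity
$\partial h_{b+1}/\partial x_l=h_b+x_l\,\partial h_b/\partial x_l$
shows that
\begin{equation}\label{eq:omega}
\omega(\chi)\equiv df_j \bmod J_{j-1}
\quad\text{if $\chi$ is monic of degree $j-1<c$.}
\end{equation}
Given a set $T$ of $i$ indices, choose such a $\chi$ divisible by
$\prod_{l\notin T}(Y-x_l)$. Then $\omega(\chi)\wedge dx_T=0$.
\end{proof}

\begin{lemma}\label{le:bound}
For $0\le g\le c$, the Hilbert series of $\Ob^{c-g}$ is coefficientwise
at most
\[
[n_1]\cdots[n_g]\;h_{c-g}(q[m],q[m+1],\dots,q[m+g]).
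\]
In particular, all weights in $\Ob$ are at most
$mc+\binom c2\le\binom n2$.
\end{lemma}

\begin{proof}
Again we may assume that $W$ is trivial. Let $|T|=c-g$, and for $t\in T$
put $\chi_t=\prod_{l<t,\,l\notin T}(Y-x_l)$. The relation
$\omega(\chi_t)\wedge dx_{T\setminus t}=0$ in $\Ob$ expresses
$\chi_t(x_t)\phi_t\,dx_T$ through forms $dx_{T'}$ with a larger sum of
indices. So $\Ob^{c-g}$ is filtered by quotients of the modules
\[
S/\big(f_1,\dots,f_g,\ \chi_t(x_t)\phi_t\ (t\in T)\big)\cdot dx_T .
\]
At a common zero of these $c$ polynomials, $\omega(\chi)$ vanishes for
every multiple $\chi$ of $\prod_{l\notin T}(Y-x_l)$. Apply $\iota$ to
(\ref{eq:omega}). Since $\iota df_j=n_jf_j$, we find successively that
$f_{g+1},\dots,f_c$ vanish at this point, so it is the origin. Hence the
polynomials form a regular sequence. The weight of $\chi_t(x_t)\phi_t$
is $m+\deg\chi_t$. As $T$ varies, $(\deg\chi_t)_{t\in T}$ runs through
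the weakly increasing sequences in $\{0,\dots,g\}$, which gives the
bound.
\end{proof}

Let $R_j=k[f_j]\otimes\Lambda(df_j)$, regarded as a free algebra, with
augmentation ideal $R_j^+$. Let $R=\bigotimes R_j$, and write
$R_{\le g}$ and $R_{<j}$ for partial products. Give $f_j$ and $df_j$ the
\emph{multidegree} $\epsilon_j$, the $j$th basis vector of $\ZZ^c$.
Order $\ZZ^c$ first by the \emph{length} $|\alpha|=\sum\alpha_j$ and
then lexicographically, so that $\epsilon_1>\dots>\epsilon_c$. Filter
$\Omega$ by the ideals generated by the monomials in $R$ of multidegree
$\ge\alpha$. Both $d$ and $\iota$ preserve this filtration.

\begin{proposition}\label{pr:gr}
There are weight graded subspaces $V_j\subseteq\Ob^{c+1-j}$, on which
$\iota$ is injective, such that
$\Ob=k\oplus\bigoplus_{j=1}^c(V_j\oplus\iota V_j)$. As an $R$-module,
\[
\gr\Omega=R\oplus M_1\oplus\dots\oplus M_c,\qquad
M_j\cong R_{<j}\otimes R_j^+\otimes V_j .
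\]
Here $v\in V_j$ and $\iota v$ correspond to $df_j\otimes v$ and
$n_jf_j\otimes v$, and $R_l^+$ annihilates $M_j$ for $l>j$. The Hilbert
series $v_j(q)=\sum_wv_{j,w}q^w$ of the $V_j$ are independent of $k$.
They are determined by the following identity of polynomials in $Y$:
\begin{equation}\label{eq:v}
\prod_{i=1}^c\frac{Y+q^{w_i}}{1-q^{w_i}}
=\prod_{l=1}^c\frac{Y+q^{n_l}}{1-q^{n_l}}
+(1+Y)\sum_{j=1}^c\frac{v_j(q)}{1-q^{n_j}}
\prod_{l<j}\frac{Y+q^{n_l}}{1-q^{n_l}} .
\end{equation}
\end{proposition}

\begin{proof}
The $R$-module $\gr\Omega$ is generated by $\Ob$. By lemma
\ref{le:vanish} it satisfies the relations
\begin{equation}\label{eq:rel}
df_j\cdot\omega=0,\qquad n_jf_j\cdot\omega=df_j\cdot\iota\omega
\qquad(\omega\in\Ob^i,\ i+j>c),
\end{equation}
the second being $\iota$ of the first. Let $M$ be the quotient of
$R\otimes\Ob$ by these relations. We have surjections
\[
\bigoplus_{g=0}^cR_{\le g}\otimes\Ob^{c-g}\longrightarrow M
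\longrightarrow\gr\Omega .
\]
Suppose that $W$ is trivial. Count an $i$-form of weight $w$ by
$q^wY^{c-i}$, and put $Z=(Y+q)/(1-q)$ and $a_l=q[m+l]$. The series of
$\gr\Omega$ is $Z^c$. By lemma \ref{le:bound}, the series of the left
hand term is at most
\[
\sum_{g=0}^ch_{c-g}(a_0,\dots,a_g)(Z-a_0)\cdots(Z-a_{g-1}).
\]
This equals $Z^c$ by Newton's interpolation formula. So both maps are
bijective. Taking invariants, they are bijective for every $W$.

If the last non-zero coordinate of $\alpha$ is $\alpha_j$, we get
$\gr^\alpha\Omega=R_\alpha\otimes\Ob^{\le c-j}$, where $R_\alpha$ is the
part of $R$ of multidegree $\alpha$. This is $\iota$-acyclic, since
$R_\alpha$ is. Hence $(\Ob,\iota)$ has homology $k$. Let $V_j$ be a
complement of $\ker\iota$ in $\Ob^{c+1-j}$. The relations (\ref{eq:rel})
do not mix the summands $V_j\oplus\iota V_j$, and on each of them they
present $M_j$. Taking Hilbert series gives (\ref{eq:v}).
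\end{proof}

Since $\iota V_c$ is the augmentation ideal of $A$, and by putting
$Y=-q^{n_1}$ in (\ref{eq:v}), we have
\begin{equation}\label{eq:v1c}
v_c(q)=\prod_{i}\frac{1-q^{n_i}}{1-q^{w_i}}-1,\qquad
v_1(q)=\prod_i\frac{q^{w_i}-q^{n_1}}{1-q^{w_i}} .
\end{equation}

\begin{lemma}\label{le:galois}
Let $N_j(b)$ be the sum of the $v_{j,w}$ with $w\equiv b\bmod n_j$. If
$p$ is good and $j\in\{1,c\}$, then $N_j(pb)=N_j(b)$.
\end{lemma}

\begin{proof}
It suffices to see that $v_j(\zeta)$ is rational when $\zeta^{n_j}=1$,
for then $v_j(\zeta^p)=v_j(\zeta)$. The $q$-multinomial coefficient
$1+v_c$ takes as its value either zero or an ordinary multinomial
coefficient. Each factor of $v_1$ takes the value $-1$ or $n_1/w_i-1$.
\end{proof}

\section{A filtered model for the Borel construction}
\label{sec:model}

Let $E_j=\Lambda(y_j)\otimes\Gamma[z_j]$, where $y_j$ and $z_j$ have
weight $n_j$ and multidegree $\epsilon_j$. Put $E=\bigotimes E_j$ and
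$K=\Omega\otimes E$. Besides its weight $w$, a monomial has a
\emph{resolution degree} $\ell$, which is the length of its factor in
$E$. It also has a \emph{de Rham degree} $e$, which is its form degree
minus the number of $y$'s. Its total degree is $2w-2\ell-e$.

Define a derivation $\partial$ which vanishes on $\Omega$, and extend $d$
and $\iota$, all compatibly with divided powers, by
\[
\partial y_j=f_j,\quad \partial z_j=-df_j,\qquad
dy_j=z_j,\quad dz_j=0,\qquad \iota y_j=0,\quad \iota z_j=n_jy_j .
\]
Then $\partial$ anticommutes with $d$ and $\iota$, and $d\iota+\iota d$
is still the weight. The differential $D=\partial+d$ raises $e$ by one.
Everything splits by weight into finite dimensional pieces. The
following is proved in the appendix.

\begin{proposition}\label{pr:model}
If $p$ is good, then $H^*(LX_{h\TT})\cong H(K[u],\partial+ud)$ as graded
$\FF_p[u]$-modules.
\end{proposition}

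Filtering $K$ by multidegree gives $\gr K=\gr\Omega\otimes E$. We say
that $M_j\otimes E$ has \emph{type} $j$, and that $R\otimes E$ has type
$c+1$. The sum of the parts of type $\le j$ is stable under $d$. Indeed,
for $j\le c$ it is generated by $\Ob^{>c-j}+\iota\Ob^{>c-j}$. So we can
refine the filtration, giving the part of multidegree $\alpha$ and type
$j$ the \emph{level} $(\alpha,-j)\in\ZZ^c\times\ZZ$. Levels are compared
first by $\alpha$ and then by $-j$. The length of a level is $|\alpha|$.
Write $\Gr K$ for the new associated graded complex. In it we have
$dv=0$ for $v\in V_j$. Fix homogeneous bases of the $V_j$.

\begin{lemma}\label{le:basis}
The space $H=H(\Gr K,\partial)$ has a basis consisting of $1$ and the
cycles
\begin{equation}\label{eq:basis}
v\gamma_i(z_j)\cdot\mu,\qquad \iota(v\gamma_i(z_j))\cdot\mu ,
\end{equation}
where $v$ is a basis vector of $V_j$, $i\ge0$, and $\mu$ is a monomial
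in $E_{>j}$. For $k=\FF_p$, the space $\EE=H(\Gr K,D)=H(H,d)$ has a basis
consisting of $1$ and those cycles for which $p\mid w(v)+in_j$ and $\mu$
is a product of factors $\gamma_{ps}(z_l)$ and $y_l\gamma_{ps-1}(z_l)$.
\end{lemma}

\begin{proof}
The complex $(R_j\otimes E_j,\partial)$ resolves $k$. So the homology of
$R_j^+\otimes E_j$ has as a basis the elements
$\partial\gamma_{i+1}(z_j)$ and $\partial(y_j\gamma_i(z_j))$. Up to units
these are $df_j\gamma_i(z_j)$ and its image under $\iota$. The first
statement follows from proposition \ref{pr:gr} and the K\"unneth
formula. The cycles (\ref{eq:basis}) span a subcomplex for $d$, since
\[
d\,\iota(v\gamma_i(z_j))=(w(v)+in_j)\,v\gamma_i(z_j),\qquad
d(y_l\gamma_{i-1}(z_l))=i\gamma_i(z_l).
\]
The K\"unneth formula now gives the second statement.
\end{proof}

\begin{definition}\label{def:P}
For $p$ a good prime, or $p=1$, put
\[
\Phi_p(t)=\sum_{j=1}^ct^{j-c-1}
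\Big(\sum_{\substack{w,\,i\ge0\\ p\mid w+in_j}}
v_{j,w}\,t^{2w+2i(n_j-1)}\Big)
\prod_{l>j}\frac{1+t^{2p(n_l-1)+1}}{1-t^{2p(n_l-1)}} .
\]
Let $\PP_p(X)$ be the direct sum of the free $\FF_p[u]$-module whose
generators have Poincar\'e series $1+(1+t)\Phi_p$, and the module killed
by $u$ with Poincar\'e series $\Phi_1-\Phi_p$.

A \emph{cancellation of order $r$ in degree $N$} replaces two free
summands, generated in degrees $N$ and $N+1-2r$, by one summand
$\FF_p[u]/(u^r)$ generated in degree $N+1-2r$. It lowers the Poincar\'e
series by $t^N/(1-t)$.
\end{definition}

By lemma \ref{le:basis}, the Poincar\'e series of $H$ and $\EE$ are
$1+(1+t)\Phi_1$ and $1+(1+t)\Phi_p$.

We use the normal form of a finite dimensional filtered complex
\cite{Ba}. There is a basis, adapted to the filtration, which consists
of disjoint pairs $(b,Db)$ and of unpaired cycles. We call a pair a
\emph{bar} if $Db$ has strictly higher level than $b$. The spectral
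sequence of the filtration has one differential for each shift of level,
and the bars with that shift give its rank. So a filtered map which is
a quasi-isomorphism on $\Gr$ preserves the levels of the bars. Deleting
the pairs which are not bars leaves a filtered deformation retract, the
\emph{minimal model}. For $(K,D)$ its associated graded space is $\EE$.

Suppose that a bar starts in weight $w$ and de Rham degree $e$, and that
its two levels have lengths $\ell\le\ell'$. We say that it has
\emph{order} $\ell'-\ell+1$ and \emph{degree} $2w-2\ell-e$.

\begin{proposition}\label{pr:bars}
We have $H(K,\partial)\cong H$. For $k=\FF_p$, the module
$H(K[u],\partial+ud)$ arises from $\PP_p(X)$ by one cancellation for each
bar of $(K,D)$, of the same order and degree as the bar.
\end{proposition}

\begin{proof}
Split the filtration compatibly with $w,\ell,e$. Write
$\partial=\partial_0+\partial_+$, where $\partial_0$ preserves the level
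and $\partial_+$ raises it. Choose a homogeneous contraction of
$(K,\partial_0)$ onto $H$, and apply the perturbation lemma to
$\partial_++ud$. The sums are finite, since each step raises the level
or $e+\ell$ and lowers neither. We obtain a filtered homotopy equivalence
with a complex $(H[u],\sum_{r\ge0}u^rD_r)$, where $D_r$ raises $\ell$ by
$r-1$ and does not lower the level.

On the basis (\ref{eq:basis}), the resolution degree equals the length
of the level. Hence $D_0=0$, which is the first claim.

Now put $u=1$ and choose a normal form basis. Replace each basis vector
$b=\sum_{i\ge0}b_{\ell+i}$, whose leading term has length $\ell$, by
$\hat b=\sum u^ib_{\ell+i}$. This gives a basis of $H[u]$ in which each
pair becomes $\hat b\mapsto u^{\ell'-\ell+1}\hat b'$. The pairs which are
not bars account for the difference between $H$ and $\EE$, and give the
part of $\PP_p(X)$ killed by $u$. The other basis vectors correspond to
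its free generators.
\end{proof}

\begin{example}\label{ex:CP}
For $X=\CP^r$ take $c=1$, so that $v_1=q+\dots+q^r$. In each weight $\EE$
lies in a single level, so there are no bars. Thus
$H^*(LX_{h\TT})\cong\PP_p(X)$ for $p\nmid r+1$. For $p\mid r+1$,
proposition \ref{pr:model} still holds, by lemma \ref{le:HC} and the well
known formality of $\CP^r$ over any field. Then $df_1=0$. The elements
$x^j\gamma_i(z)$ and $x^jdx\,\gamma_i(z)$ with $j\le r$ span a
quasi-isomorphic subcomplex, with differential
$x^j\gamma_i(z)\mapsto ujx^{j-1}dx\,\gamma_i(z)$. These two cases make up
the main theorem of \cite{BO}.
\end{example}

The next lemma counts the bars. It uses a lift of Frobenius, in the
manner of Deligne and Illusie \cite{DI}. Subscripts denote weights.

\begin{lemma}\label{le:cartier}
The number of bars of weight $pb$ is $(\dim\EE_{pb}-\dim H_b)/2$.
\end{lemma}

\begin{proof}
We must show that $\dim H(K,D)_{pb}=\dim H(K,\partial)_b$. Write
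$A=S'/(\sigma_1,\dots,\sigma_n)$, where
$S'=k[x_1,\dots,x_n]^{W\times\Sigma_m}$ and the $\sigma_j$ are the
elementary symmetric polynomials. Build $K'$ from this presentation in
the same way as $K$. We have $S'=S[\sigma_1,\dots,\sigma_m]$. Dividing
out $\sigma_j,d\sigma_j,y_j,\gamma_i(z_j)$ for $j\le m$ and $i>0$ is
therefore a quasi-isomorphism for $\partial$, and hence for $D$. Its
target is the complex of a presentation of $A$ with $c$ generators. By
lemma \ref{le:HC} we may thus replace $K$ by $K'$.

The complex $K'$ computes the derived tensor product of $\Omega_{S'}$ and
$k$ over $\Omega_{k[\sigma]}$. For $\partial$ the two algebras have zero
differential, and for $D$ they have the de Rham differential. The map
$F(x_i)=x_i^p$ lifts Frobenius on the integral forms of both $S'$ and
$k[\sigma]$. So $p^{-i}F$ on $i$-forms defines compatible maps of
differential graded algebras $(\Omega,0)\to(\Omega,d)$ for these two
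polynomial rings. They multiply weights by $p$, and they are
quasi-isomorphisms by Cartier's theorem. The lemma follows.
\end{proof}

\section{Grassmannians of planes}
\label{sec:planes}

In this section $c=2$, $n\ge3$ and $p\nmid n(n-1)$. Put
$\kappa=w_1+w_2$. Either $W$ is trivial, $\kappa=2$ and $X$ is the
manifold of lines in planes, or $W=\Sigma_2$, $\kappa=3$ and $X=\GG n$.
The series $v_1$ and $v_2$ are given by (\ref{eq:v1c}). For $a\ge1$ put
\[
\lambda(a)=\dim S_{n-1-\kappa-a},\qquad \rho_a=\lambda(a)-\lambda(pa).
\]
These numbers vanish for $a>n-1-\kappa$.

\begin{lemma}\label{le:count}
Let $1\le a\le n$ and $s\ge0$. In weight $p(a+ns)$ there are $\rho_a$ bars
from $e=0$ to $e=1$, and $\rho_a$ bars from $e=1$ to $e=2$. The two
families have the same levels, and there are no other bars.
\end{lemma}

\begin{proof}
Poincar\'e duality in $A$ and the symmetry $v_1(q)=q^{2n-2}v_1(1/q)$ give
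$v_{j,n_j+b}=\lambda(b)$ for $j=1,2$ and $b\ge1$. So the number of
elements $v\gamma_i(z_j)$ of weight $b$ is $\nu_j(b)=N_j(b)-\lambda(b)$.
By lemma \ref{le:galois}, $\nu_j(pb)-\nu_j(b)=\rho_b$. For $b=a+ns$,
lemma \ref{le:basis} gives
\[
\dim\EE_{pb}=2\nu_2(pb)+2\nu_1(pb)+4\sum_{s'=1}^{s}\nu_1(p(b-ns')),
\]
and $\dim H_b$ is the same expression with $p=1$. The difference is
$4\rho_a$. So there are $2\rho_a$ bars, by lemma \ref{le:cartier}.

In this weight $\iota$ anticommutes with $D$. The page $\EE$ lies in de
Rham degrees $0,1,2$, and $\iota$ gives an exact sequence
$0\to\EE^2\to\EE^1\to\EE^0\to0$. Suppose that the corresponding sequence
is exact on some page. The two components of the differential on that
page are then $-\iota\bar d$ and $\bar d\iota$, for a single map $\bar d$
from degree $0$ to degree $2$. On the next page we get an exact sequence
with ends $\operatorname{coker}\bar d$ and $\ker\bar d$. Induction
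finishes the proof.
\end{proof}

For $1\le a\le n-1-\kappa$ we have $\iota dS_{pa}=0$. So $d$ induces a map
\[
\delta_a:(S/f_1S)_{pa}\longrightarrow
(\iota\Omega^2)_{pa}\big/d(f_1S)_{pa}
\]
between spaces of dimension less than $n$. Filter the source by the
images of $f_2^\ell S$, and the target by the images of
$f_1^{\ell'}\iota\Omega^2$. In suitable adapted bases, $\delta_a$ matches
some basis vectors with basis vectors and kills the others. Let $\BB_a$
be the multiset of filtration degrees $(\ell,\ell')$ of the matched
pairs. We shall see that each filtration has at most two steps, so
$\BB_a$ is given by the ranks of four matrices.

\begin{lemma}\label{le:delta}
The pairs of lengths of the bars from $e=0$ to $e=1$ in weight $pa$ form
the multiset $\BB_a$.
\end{lemma}

\begin{proof}
We work in weight $pa$, where all lengths are less than $p$. The complex
$(E,d)$ is acyclic in lengths $1,\dots,p-1$. So $(\Omega,d)\to(K,D)$ is a
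quasi-isomorphism on $\Gr$, and we need the bars of $d:S\to\Omega^1$.

Now $\gr S=k[f_1,f_2]\otimes A$, and $\gr(f_1S)$ is the part with
$\alpha_1>0$. As $\EE^0$ vanishes in these multidegrees, $d$ is injective
on $\Gr(f_1S)$. We may therefore divide out the subcomplex
$f_1S\to d(f_1S)$. On $S/f_1S$ we get the $f_2$-adic filtration, with all
levels of type $2$ since $n\nmid pa$.

It remains to find the induced filtration on the target of $\delta_a$.
Lift $V_1$ to $\Omega^2$. The forms $f_1^i\iota v$ have independent
leading terms of type $1$ and length $i$. They stay independent modulo
$\Gr d(f_1S)$, because $\Gr S$ has no part of type $1$. Lemma
\ref{le:vanish} and the identity $n_jf_j\omega=df_j\wedge\iota\omega$ for
$\omega\in\Omega^2$ show that $\Omega^2=V_1\oplus df_1\wedge\Omega^1$. A
non-zero one-form $\eta$ of weight $pa-(i+1)(n-1)$ has weight prime to
$p$, so we can write $\eta=d\psi+\iota\omega$. Then, as in Griffiths'
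reduction of pole order,
\[
f_1^i\,\iota(df_1\wedge\eta)
=(n-1)\big(d(f_1^{i+1}\psi)+f_1^{i+1}\iota\omega\big).
\]
By descending induction, the $f_1^i\iota v$ with $i\ge\ell'$ span the
image of $f_1^{\ell'}\iota\Omega^2$. So the filtration is the stated one.
Source and target have different types, so every matched pair is a bar.

Finally, the weights of $A$ are below $2n$ and those of $V_1$ are below
$2(n-1)$. This leaves at most two steps on each side.
\end{proof}

Let $\xi_j$ be the derivation $\gamma_i(z_j)\mapsto\gamma_{i-1}(z_j)$ of
$K$. We have $\partial=\sum(f_j\,\partial/\partial y_j-df_j\,\xi_j)$, and
$d$ acts on $E$ as $\sum z_j\,\partial/\partial y_j$. Hence $\xi_j^p$
commutes with $\partial$ and $d$. It also commutes with $\iota$, preserves
types, and lowers multidegrees by $p\epsilon_j$.

\begin{lemma}\label{le:period}
The starting levels of the bars in weight $p(a+ns)$ are those in weight
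$pa$, raised by $ps\epsilon_2$. If $p>n$, the pairs of lengths are those
in weight $pa$, raised by $(ps,ps)$.
\end{lemma}

\begin{proof}
The map $\xi_2^{ps}$ induces a filtered chain map $\Xi:C\to C'$ between
the minimal models in the two weights, once the levels of $C'$ are raised
by $ps\epsilon_2$. By lemma \ref{le:basis} it is onto on $\Gr$, and hence
on every step of the filtration. Write $B,B'$ for the boundaries and
$Z,Z'$ for the cycles. The map $B\to B'$ is onto, and so bijective by
lemma \ref{le:count}. Hence $C/Z\to C'/Z'$ is an isomorphism of filtered
spaces, which is the first claim.

For the second claim, by lemma \ref{le:count}, it suffices to show that
$\Xi$ does not raise the length of any non-zero $b\in B$ of de Rham degree
$2$. This is clear unless $\Xi$ kills the leading term of $b$. In that
case the leading term is a combination of classes
$v\gamma_i(z_1)\gamma_{ps'}(z_2)$ with $s'<s$. Its length is
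\[
ps+\frac{pa+p(s-s')-w(v)}{n-1}>ps+\frac{pa}{n-1}-1,
\]
because $w(v)<2(n-1)$ and $p>n$. So the length is at least
$ps+\lfloor pa/(n-1)\rfloor$, and no greater length occurs in $C'$.
\end{proof}

The starting lengths can be found explicitly. For $1\le a\le n-1-\kappa$
put $\ell_a=\lfloor pa/n\rfloor$ and
\[
U_a=\ZZ/n\ \setminus\ \big(\{0,1,\dots,pa-n\ell_a\}\cup
\{0,p,\dots,ap\}\big).
\]
Let the non-trivial element of $W$, if there is one, act on $U_a$ by
$i\mapsto pa-i$. Put $\beta_a=|U_a/W|-1$ if $\ell_a>0$ and
$U_a\ne\emptyset$, and put $\beta_a=0$ otherwise.

\begin{lemma}\label{le:beta}
Exactly $\beta_a$ pairs in $\BB_a$ have $\ell=\ell_a-1$. The others have
$\ell=\ell_a$.
\end{lemma}

\begin{proof}
The filtration quotients of the source are the spaces $A_{pa-n\ell}$ with
$\ell\ge0$. So only these two values of $\ell$ occur, and we may assume
$\ell_a>0$. The kernel of $d$ on $S$ consists of the $p$th powers, so
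$\ker\delta_a$ consists of the $p$th powers of elements of $S_a$. We need
the codimension of the sum of this kernel and the multiples of
$f_2^{\ell_a}$.

Let $W$ be trivial and put $(x_1,x_2)=(x,1)$. The source becomes
$k[x]/(1+x+\dots+x^{n-1})$, and $f_2$ becomes $1$. The two subspaces are
spanned by the $x^i$ with $i$ in the two sets removed from $\ZZ/n$. So the
quotient is the vector space on $U_a$, modulo the sum of its basis
vectors. For $W=\Sigma_2$ take invariants.
\end{proof}

\begin{theorem}\label{th:planes}
Let $X$ be $\GG n$ or the manifold of lines in planes in $\CC^n$.
\begin{enumerate}
\item If $p\nmid n(n-1)$, the Poincar\'e series of $H^*(LX_{h\TT};\FF_p)$
is
\[
\frac1{1-t^2}+\Phi_1+\frac{t\,\Phi_p}{1-t}
-\frac{1+t}{(1-t)(1-t^{2p(n-1)})}\sum_{a=1}^{n-1-\kappa}
t^{2pa-2\ell_a-1}\big(\rho_a-\beta_a+\beta_at^2\big).
\]
\item If $p>n$, the $\FF_p[u]$-module $H^*(LX_{h\TT};\FF_p)$ arises from
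$\PP_p(X)$ by one cancellation of order $\ell'-\ell+1$ in degree
\[
2pa-2\ell+2ps(n-1)-e
\]
for each $1\le a\le n-1-\kappa$, each $(\ell,\ell')\in\BB_a$, each
$s\ge0$ and each $e\in\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Bars occur only in weights which are positive multiples of $p$. Lemmas
\ref{le:count}--\ref{le:beta} give their degrees, and for $p>n$ also their
orders. Now apply propositions \ref{pr:model} and \ref{pr:bars}. In the
first formula, the first three terms are the Poincar\'e series of
$\PP_p(X)$.
\end{proof}

\begin{example}
Take lines in planes in $\CC^4$ and $p=5$. Then $\rho_1=\beta_1=\ell_1=1$
and $v_1=q^2+2q^3+q^4$, so $\BB_1=\{(0,1)\}$. The Serre spectral sequence
has non-zero differentials $d_4$ starting on the fiber in degrees $9+30s$
and $10+30s$, and $E_5=E_\infty$.
\end{example}

\section{The Serre spectral sequence of a flag manifold}
\label{sec:serre}

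Now let $c$ be arbitrary and assume $p>n^3/2$. Put $N=\binom n2$. This
bounds the weights of the $V_j$, and $p>nN$.

\begin{lemma}\label{le:short}
There is no bar of order one.
\end{lemma}

\begin{proof}
Suppose there is. Take the least weight in which one occurs, and the
first non-zero differential in this weight. It is defined on $\EE$,
preserves length, and vanishes in lower weights. The operators $\xi_l^p$
and $\xi_l^{p-1}\partial/\partial y_l$ commute with $D$ up to sign, shift
multidegrees by $-p\epsilon_l$ and lower the weight. So they all kill the
image of this differential.

By lemma \ref{le:basis}, the image then lies in the span of the classes
(\ref{eq:basis}) with $\mu=1$ and $i<p$. Every class of $\EE$ with length
$i<p$ and positive weight has this form, and its level is determined by
$i$ and its type. So the source and the target have different types
$j<j'$, in some order, and $w(v)+in_j=w(v')+in_{j'}$. This forces
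$i\le N$. The weight is then at most $N+N(n-1)<p$, but it is a positive
multiple of $p$.
\end{proof}

\begin{lemma}\label{le:long}
If $\dim_\CC X>n$, there is a bar of order greater than
$\frac p{n(n-1)}-\frac n2+1$.
\end{lemma}

\begin{proof}
We work in weight $p$. The classes of type $c$ in $\EE$ have length less
than $p/n$. All other classes have length at least $(p-N)/(n-1)>p/n$.
By lemma \ref{le:galois} the number of classes of type $c$ is
\[
2N_c(p)=2N_c(1)\ge2\dim A_1+2\dim A_{n+1}>2\dim A_1=\dim H_1 .
\]
By lemma \ref{le:cartier}, some bar has an end of type $c$.

Consider the quotient of $K$ by the levels of length greater than $p/n$.
Its first page lies in de Rham degrees $0$ and $1$, and $\iota$ maps
degree $1$ isomorphically to degree $0$. A differential which raises $e$
and anticommutes with $\iota$ must vanish on such a page. So no bar has
both ends of type $c$. Our bar therefore runs from a length less than
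$p/n$ to a length at least $(p-N)/(n-1)$.
\end{proof}

\begin{lemma}\label{le:upper}
All bars have order at most $C_np$, where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
In this proof, bounds and implied constants depend only on $n$. The graded
dual $K^\vee$ is a complex of free modules over
$P=k[\xi_1^p,\dots,\xi_c^p]$. It has an increasing filtration by level, and
$\Gr K^\vee$ is free as well. By lemma \ref{le:basis}, the homology
$\EE^\vee$ of $\Gr K^\vee$ is a sum of boundedly many modules
$P/(\xi_1^p,\dots,\xi_{j-1}^p)$, generated in weights $O(p)$. Hence
$\operatorname{Tor}^P(\EE^\vee,k)$ has bounded dimension and lies in
weights $O(p)$.

Whenever the differential of $\Gr K^\vee$ has a non-zero constant matrix
entry, split off the corresponding filtered contractible summand
$P\to P$. This does not change the bars, and the process is finite in each
weight. What remains is a filtered free complex $Q$ such that
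$\Gr Q\otimes_Pk$ has zero differential. By the hyper-Tor spectral
sequence, $Q$ has boundedly many generators, of weights $O(p)$. So its
differential is a matrix of bounded size, whose entries have bounded
degree in the $\xi_j^p$.

By Dub\'e's theorem \cite{Du}, a polynomial ideal has a Gr\"obner basis
whose degrees are bounded in terms of the number of variables and the
degrees of its generators, for any field and monomial order. This applies
to submodules of $Q$, if we regard the generators of $Q$ as new variables
with zero products. So, for a monomial order refining the level, the
boundaries in $Q$ have a Gr\"obner basis in weights $O(p)$. Each of its
elements is the boundary of an element of the same weight, whose length
is therefore $O(p)$. By the division algorithm, any boundary of length
$\ell$ is the boundary of an element of length at most $\ell+O(p)$.
\end{proof}

\begin{theorem}\label{th:serre}
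Let $X$ be a flag manifold of $\CC^n$ and let $p>n^3/2$. Consider the mod
$p$ Serre spectral sequence of $LX\to LX_{h\TT}\to B\TT$.
\begin{enumerate}
\item As a graded $\FF_p[u]$-module, $E_3\cong\PP_p(X)$. The summands
$\FF_p[u]/(u)$ of $H^*(LX_{h\TT})$ have Poincar\'e series $\Phi_1-\Phi_p$.
\item We have $E_3=E_\infty$ if and only if $X$ is $\CP^{n-1}$, $U(3)/T^3$
or $\GG4$. In these cases $H^*(LX_{h\TT})\cong\PP_p(X)$.
\item In all other cases there is a last non-zero differential $d_{2r}$,
and
\[
\frac p{n(n-1)}-\frac n2+1<r\le C_np .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from propositions \ref{pr:model} and \ref{pr:bars}
and lemma \ref{le:short}. The spaces listed in the second part have no
cancellations, by example \ref{ex:CP} and by theorem \ref{th:planes} with
$n-1-\kappa=0$.

All other flag manifolds have $\dim_\CC X>n$. Indeed, if the flag contains
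a subspace of dimension between $2$ and $n-2$, then
$\dim_\CC X\ge2(n-2)\ge n$, with equality throughout only for $\GG4$. If it
consists of a line in a hyperplane, the dimension is $2n-3$. So lemmas
\ref{le:long} and \ref{le:upper} apply. The lower bound for $r$ is greater
than one.
\end{proof}

\section{Supersingular primes}
\label{sec:elliptic}

The multisets $\BB_a$ in theorem \ref{th:planes} cannot be replaced by
congruence conditions. To see this we take $X=\GG7$. Note that for $p>7$
the number $\beta_3$ depends only on $p$ modulo $7$.

\begin{corollary}\label{cor:elliptic}
Let $p>147$, and let $u^{r_p}$ be the least power of $u$ which kills the
$u$-torsion in $H^*(L\GG7_{h\TT};\FF_p)$. Then
\[
r_p=\frac{p-1}2-\Big\lfloor\frac{3p}7\Big\rfloor+\beta_3+
\begin{cases}
1&\text{if $y^2=x^3-7x+7$ is supersingular at $p$,}\\
0&\text{otherwise.}
\end{cases}
\]
There is no modulus such that, on each residue class, $r_p$ agrees with a
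polynomial in $p$ for all large primes $p$.
\end{corollary}

\begin{proof}
Here $a\in\{1,2,3\}$. The cancellations with $a\le2$ have $\ell'\le pa/6$
and $\ell>pa/7-2$, so their orders are less than $p/21+3$.

Since $\rho_3=1$, the multiset $\BB_3$ is a single pair $(\ell,\ell')$, and
$\ell=\lfloor3p/7\rfloor-\beta_3$. The weights of $V_1$ congruent to $3$
modulo $6$ are $3$ and $9$, each occurring once. So the target of
$\delta_3$ is a plane, with filtration degrees $(p-1)/2$ and $(p-3)/2$. The
order $\ell'-\ell+1$ is thus at least $p/14-1/2>p/21+3$, and it equals
$r_p$.

Put $\sigma_1=x_1+x_2$, $\sigma_2=x_1x_2$ and $\tau=\sigma_2/\sigma_1^2$.
Then $f_1=\sigma_1^6F(\tau)$ with $F=1-5\tau+6\tau^2-\tau^3$. The line of
filtration $(p-1)/2$ is spanned by
\[
f_1^{(p-1)/2}\iota(d\sigma_1\wedge d\sigma_2)
=\sigma_1^{3p}F(\tau)^{(p-1)/2}d\tau .
\]
We have $\ell'=(p-1)/2$ if and only if this form lies in $dS_{3p}$. That
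space consists of the forms $\sigma_1^{3p}G'(\tau)d\tau$ with
$\deg G\le(3p-1)/2$. So the condition is that the coefficient of
$\tau^{p-1}$ in $F^{(p-1)/2}$ vanishes. This is the criterion for
$y^2=F(\tau)$ to be supersingular \cite[V.4.1]{Si}. The substitution
$\tau=2-x$ gives the stated equation.

The curve has $j$-invariant $48384$, which is not one of the thirteen
rational $j$-invariants with complex multiplication. So its supersingular
primes have density zero by Serre \cite{Se}. There are infinitely many of
them by Elkies \cite{El}. If a modulus as in the statement existed, we
could take it divisible by $7$. Supersingularity would then be eventually
constant on each residue class, contradicting these two facts.
\end{proof}

\section{Appendix: Cyclic homology and formality}

We prove proposition \ref{pr:model}. Corti\~nas \cite{Co} relates the
complex $K$ to cyclic homology by a spectral sequence. We need a statement
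about complexes over $k[u]$.

\begin{lemma}\label{le:HC}
Let $A$ be the quotient of a polynomial ring $S$ on $c$ generators of
positive weight by a homogeneous regular sequence $f_1,\dots,f_c$. Let $k$
be $\QQ$, or $\FF_p$ with $p>c$. Then the negative cyclic complex of $A$ is
quasi-isomorphic to $(K[u],\partial+ud)$, over $k[u]$ and preserving
weights.
\end{lemma}

\begin{proof}
Replace $A$ by its Koszul resolution
$(S\otimes\Lambda(y_1,\dots,y_c),\partial)$. Let $C$ be the normalized
Hochschild complex of this resolution, with differentials $b,\partial,B$.
It is finite dimensional in each weight. The shuffle product identifies
$H(C,b)$ with $K$, where $\gamma_i(z_j)=[y_j|\cdots|y_j]$. The Hochschild
degree becomes $h=e+\ell$, and $\partial$ and $B$ induce $\partial$ and $d$.

Let $\theta$ be a positive primitive root modulo $p$, or $\theta=2$ if
$k=\QQ$. The power operation $\psi^\theta$ on $C$ is defined over the
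integers \cite[4.5, 4.6, 6.4]{L}. It commutes with $b$ and $\partial$,
satisfies $\psi^\theta B=\theta B\psi^\theta$, and acts on $K$ by
$\theta^h$. Choose a homogeneous contraction of $(C,b)$ onto $K$ which
respects the generalized eigenspaces of $\psi^\theta$. Apply the
perturbation lemma to $\partial+uB$.

Consider a term of the transferred differential with $r$ factors $\partial$
or $B$, of which $s$ are $B$. It contains $r-1$ homotopies. So it raises $h$
by $s+r-1$, while it multiplies the eigenvalue by $\theta^s$. It therefore
vanishes unless $\theta^{r-1}=1$ in $k$. It also raises $e$ by $2r-1$. Since
$|e|\le c$ on $K$, it vanishes unless $r\le c$. Together these conditions
force $r=1$, and the terms with $r=1$ are $\partial+ud$.
\end{proof}

The last step follows Berglund and B\"orjeson \cite[Proposition 3.4]{BB},
with $\ZZ_{(p)}$ in place of $\ZZ$.

\begin{lemma}\label{le:formal}
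If $p$ is good, then $C^*(X;\FF_p)$ is formal as an associative differential
graded algebra.
\end{lemma}

\begin{proof}
Put $\tilde A=H^*(X;\ZZ_{(p)})$. By lemma \ref{le:HC} and proposition
\ref{pr:bars}, the Hochschild homology of $A$ has in each weight the same
dimension over $\FF_p$ as over $\QQ$. So $HH_*(\tilde A)$ is torsion free.
By Poincar\'e duality, so is $HH^*(\tilde A,\tilde A)$.

Transfer the product of $C^*(X;\ZZ_{(p)})$ to a minimal $A_\infty$-structure
on $\tilde A$. Let $\mathfrak m_j$ be its first non-zero operation with
$j\ge3$. Since $X$ is rationally formal \cite{DGMS}, there is a rational
$A_\infty$-isomorphism $G$ to the strict algebra, with $G_1=1$. If $i<j-1$
and $G_i$ is its first non-zero higher component, then $G_i$ is a Hochschild
cocycle. We remove it by composing with the exponential of the corresponding
coderivation. In the end $\mathfrak m_j$ is, up to sign, the coboundary of
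$G_{j-1}$.

So the class of $\mathfrak m_j$ in $HH^*(\tilde A,\tilde A)$ is torsion, and
hence zero. We can therefore remove $\mathfrak m_j$ over $\ZZ_{(p)}$, by an
isomorphism whose only higher component has arity $j-1$. These isomorphisms
converge as $j$ increases. Now reduce modulo $p$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pr:model}]
Since $X$ is a simply connected finite complex, Jones' theorem \cite{J}
identifies $H^*(LX_{h\TT})$, as an $\FF_p[u]$-module, with the negative
cyclic homology of $C^*(X;\FF_p)$. Apply lemmas \ref{le:formal} and
\ref{le:HC}.
\end{proof}

\end{document}
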